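\documentclass[12pt]{elsarticle}

\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}

\numberwithin{theorem}{section}
\numberwithin{lemma}{section}
\numberwithin{equation}{section}
\numberwithin{proposition}{section}
\numberwithin{corollary}{section}

\newcommand{\req}[1]{Eq.\,(\ref{#1})}
\newcommand{\eps}{\epsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\begin{frontmatter}
\title{Large Deviations of Entropy Production in the Small Mass Limit of Noisy Hamiltonian Dynamics}
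\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the large deviations of the entropy produced by a dissipative, noisy Hamiltonian system in a temperature gradient, when the mass $\eps$ tends to zero and the observation time $t$ tends to infinity at any relative speed. For a kinetic energy that grows with power $r\geq2$, the rate function depends on $\theta=\lim t\eps^{r/2}$. The homogenized theory, including the known entropy anomaly, predicts the whole upper tail correctly if and only if $\theta=0$. On longer times, large fluctuations are carried by rare {\em ballistic flights}, which the homogenized equation does not see. The rate function is non-convex for $0<\theta<\infty$ and has an affine upper branch for $\theta=\infty$. The slope of this branch solves a deterministic control problem, and is also the sharp threshold for the uniform in time homogenization of exponential moments. The results allow a Riemannian metric, matrix-valued drag, a magnetic field and non-conservative forces.
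\end{abstract}

\begin{keyword}
Hamiltonian system, small mass limit, entropy production, large deviations, dynamical phase transition\\
\MSC[2020] 60F10 \sep 60H10 \sep 82C31
\end{keyword}
\end{frontmatter}

\section{Introduction}
The basic model of a particle of mass $m$ in a fluid with non-uniform temperature $T(q)$ is the stochastic differential equation (SDE)
\begin{align}\label{model}
dq_t=v_tdt,\qquad m\,dv_t=-\gamma v_tdt+\sqrt{2\gamma T(q_t)}\,dW_t.
\end{align}
As $m\to0$ the position converges to the solution of a first order SDE. When the drag depends on position, that equation contains a noise-induced drift; see \cite{HMVW} for Euclidean space and \cite{BHVW} for compact manifolds. Birrell and Wehr \cite{BW} extended this result to non-quadratic kinetic energies, motivated by the statistical mechanics of fluctuating systems \cite{CG}. The central quantity of that subject is the entropy production, and its fluctuation theorems concern the large deviations of this quantity over long times \cite{LS}. One therefore wants to know whether these large deviations can be computed in the small mass limit.

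Celani, Bo, Eichhorn and Aurell \cite{CBEA} found that the entropy production of \req{model} does not converge to that of the limiting SDE. An extra term appears, the {\em entropy anomaly}. Birrell \cite{Birrell} proved this for the mean, with matrix-valued drag and a magnetic field. On bounded time intervals the fluctuations of the anomaly are described by an additional Wiener process \cite{BC}; see also \cite{GJJ}. Recently, Xie and Zhang \cite{XZ} proved that the one-time laws homogenize uniformly in time, so that the limits $m\to0$ and $t\to\infty$ commute for a large class of expectations. Large deviations of entropy production have been studied at fixed mass for anharmonic chains \cite{RBT} and harmonic networks \cite{JPS}, and for non-degenerate diffusions with small noise \cite{Raq}. To our knowledge, their small mass limit in a temperature gradient has not been determined, even for \req{model} on a circle.

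In this paper we determine it for every joint limit $m\to0$, $t\to\infty$, and for kinetic energies of the type considered in \cite{BW}. The two limits do not commute, even after the anomaly has been taken into account. For \req{model}, the homogenized description of the upper tail is correct for $t\ll1/m$ and fails from $t\sim1/m$ on, for every smooth non-constant temperature.

\subsection{Hamiltonian System in a Temperature Gradient}
The configuration space is a compact Riemannian manifold $M$ of dimension $n$. We identify vectors and covectors. Let $\eps\in(0,1]$ be the mass parameter, $p\in T_qM$ the kinetic momentum, and
\begin{align}
z=p/\sqrt\eps,\qquad x=(q,z).
\end{align}
The kinetic energy is a function $K(z)$ of $|z|$. We write $\nabla$ for the gradient in the fiber $T_qM$ and $\nabla_q$ for the horizontal gradient. The equations of motion are
\begin{align}\label{SDE}
dq_t&=\eps^{-1/2}\nabla K(z_t)dt,\\
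Dz_t&=\left(\eps^{-1/2}F(q_t)-\eps^{-1}\tilde\gamma(q_t)\nabla K(z_t)\right)dt+\eps^{-1/2}\sigma(q_t)dW_t.\notag
\end{align}
Here $D$ is the covariant differential and $F$ is the total force. The matrix $\tilde\gamma=\gamma+B$ is the sum of a symmetric drag and an antisymmetric magnetic term. The noise satisfies the local fluctuation-dissipation relation $\sigma\sigma^T=2T\gamma$, and we put $\beta=1/T$. The generator is $\cL^\eps=\eps^{-1}\cL_0+\eps^{-1/2}\cL_1$, where
\begin{align}
\cL_0=-\tilde\gamma\nabla K\cdot\nabla+T\gamma:\nabla^2,\qquad \cL_1=\nabla K\cdot\nabla_q+F\cdot\nabla.
\end{align}

The entropy produced in the environment is the released heat divided by the local temperature:
\begin{align}\label{S_def}
S_t=\int_0^t\beta(q_s)\big(F(q_s)\cdot dq_s-dK(z_s)\big).
\end{align}
This is the quantity studied in \cite{CBEA,Birrell}. We suppress the dependence of $x_t$ and $S_t$ on $\eps$.

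\subsection{Summary of the Main Results}\label{sec:summary}
We use Assumptions \ref{a1}--\ref{a3}, each stated where it is first needed. They say that the coefficients are smooth and time independent, that $T$ is not constant, that $K(z)$ behaves like $|z|^r/r$ at infinity for some $r\geq2$, and that the initial kinetic energy is bounded. The initial law must also have a component spread over $M$. We set
\begin{align}
h=\eps^{r/2}.
\end{align}

Two groups of objects enter the results. The first comes from homogenization.
\begin{enumerate}
\item $\av{\cdot}$ is the average over $z\in T_qM$ with density $e^{-\beta(q)K(z)}/Z(q)$.
\item $\xi=\beta F+\nabla_q\log\beta$ and $g=(K-\av K-T)\,\nabla_q\beta\cdot\nabla K$.
\item $a=\av{g\chi}$, where $\cL_0\chi=-g$ and $\av\chi=0$. This is the rate of the entropy anomaly.
\item $e(\alpha)$ is the principal eigenvalue of the elliptic operator on $M$
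\begin{align}\label{G_def}
\cG_\alpha\psi=\big(\nabla_q+(1+\alpha)\xi\big)\cdot\Big[T\tilde\gamma^{-T}(\nabla_q+\alpha\xi)\psi\Big]+\alpha(1+\alpha)a\psi,
\end{align}
where $\tilde\gamma^{-T}$ is the inverse transpose. The operator $\cG_0$ generates the homogenized equation of \cite{BW}.
\item $I_0(s)=\sup_{\alpha\geq-1}(\alpha s-e(\alpha))$.
\end{enumerate}
The function $I_0$ is the prediction of the homogenized theory. The restriction $\alpha\geq-1$ accounts for kinetic energy stored at the final time. It is the boundary effect described by van Zon and Cohen \cite{vZC}, and matters only for negative $s$.

The second group comes from a control problem. Put $K_0(p)=|p|^r/r$ and $v=v(p)=|p|^{r-2}p$.
\begin{enumerate}\setcounter{enumi}{5}
\item A {\em flight} is an absolutely continuous curve $\omega=(q,p):[0,\tau]\to TM$, of any finite duration, that solves
\begin{align}\label{flight}
\dot q=v,\qquad \frac{Dp}{ds}=-\tilde\gamma v+u
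\end{align}
for some $u\in L^2$. A point with $p=0$ is said to be {\em at rest}.
\item The action and the entropy of a flight are
\begin{align}
\cA(\omega)=\frac14\int_0^\tau\beta\,u\cdot\gamma^{-1}u\,ds,\qquad \cS(\omega)=-\int_0^\tau\beta\,dK_0(p).
\end{align}
\item For $y\geq0$,
\begin{align}
J(y)=\inf\{\cA(\omega):\omega\text{ starts at rest},\ \cS(\omega)\geq y\},\qquad\alpha_*=\inf_{y>0}\frac{J(y)}y.
\end{align}
\end{enumerate}
We will see that $T_{\min}/(T_{\max}-T_{\min})\leq\alpha_*<\infty$.

Our main result, Theorem \ref{thm:LDP}, is the following. Let $\eps\to0$ and $t\to\infty$ with $th\to\theta\in[0,\infty]$. Then $S_t/t$ satisfies a large deviation principle with speed $t$. The rate function is $I_0$ if $\theta=0$, and otherwise
\begin{align}
I_\theta(s)&=\min_{y\geq0}\left\{I_0(s-y)+\theta^{-1}J(\theta y)\right\},\qquad0<\theta<\infty,\label{I_theta}\\
I_\infty(s)&=\min_{y\geq0}\left\{I_0(s-y)+\alpha_*y\right\}.\label{I_infty}
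\end{align}
All these functions agree up to $s_*=e'(\alpha_*)$, which lies above the mean. For large $s$, however, $I_0$ grows quadratically, while $I_\theta(s)\sim\alpha_*s$ for every $\theta>0$. The function $I_\infty$ is affine beyond $s_*$, and $I_\theta$ is not convex for $0<\theta<\infty$.

The same constant is the sharp threshold for exponential moments. Theorem \ref{thm:moments} states that, for small $\eps$,
\begin{align}
\left|\log E\big[e^{\alpha S_t}\big]-te(\alpha)\right|&\leq C(1+\eps t)&&\text{if }-1<\alpha<\alpha_*,\ t\geq0,\label{mom1}\\
\log E\big[e^{\alpha S_t}\big]&\geq c\,t\eps^{-r}&&\text{if }\alpha>\alpha_*,\ t\geq Ch.\label{mom2}
\end{align}

The mechanism is simple. Typically $p$ is of order $\sqrt\eps$. With probability $e^{-c/h}$ the noise gives the particle a momentum of order one. The particle then carries energy of order $1/h$ over a macroscopic distance and can release it at a lower temperature. Such a flight produces entropy proportional to its cost, so it competes with the diffusive fluctuations once $t$ is of order $1/h$. Flights are a macroscopic counterpart of the microscopic cycles by which the anomaly is explained in \cite{CBEA}. A related competition between Gaussian fluctuations and one large excursion is known in the physics literature for powers of an Ornstein--Uhlenbeck process \cite{NT,Smith}.

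\subsection{Outline of the Proof}
\begin{itemize}
\item In Section \ref{sec:flights} we study $J$ and estimate the probability of a single flight by Freidlin--Wentzell theory.
\item In Section \ref{sec:Lyap} we construct a Lyapunov function for every $\alpha\in(-1,\alpha_*)$. This is the main step. Freidlin--Wentzell estimates do not suffice for it, since $t$ may be so large that arbitrarily high momenta occur. We use the value function of the control problem, as in weak KAM theory \cite{FM}, and prove a semiconcavity bound \cite{CS} with controlled growth at both small and large momenta.
\item In Section \ref{sec:limit} we derive $\cG_\alpha$ by the perturbed test function method \cite{Evans,PS}.
\item In Section \ref{sec:moments} we combine the two constructions into sub- and supersolutions, and prove \req{mom1} and \req{mom2}.
\item In Section \ref{sec:LDP} we prove the large deviation principle. For $0<\theta<\infty$ the rate function is not convex, so exponential moments do not determine it. There we split the trajectory into flights and thermal stretches.
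\end{itemize}

\section{Examples}\label{sec:examples}

\subsection{Newtonian Particle}
For $K=|z|^2/2$ we have $r=2$ and $h=\eps$, so the crossover occurs at times of the order of the inverse mass. If $\gamma$ is scalar and $B=0$, then $g$ is a Hermite polynomial of degree three and $\chi=g/(3\gamma)$. Hence
\begin{align}
a=\frac{n+2}{6}\,\frac{|\nabla_qT|^2}{\gamma T},
\end{align}
which for $n=3$ is the anomaly of \cite{CBEA}.

The constant $\alpha_*$ does not depend on $F$. It is also unchanged if $\tilde\gamma$ is multiplied by a constant or $M$ is dilated. Indeed, scaling $p$ by the same factor and rescaling time multiplies $\cA$ and $\cS$ by a common number. Thus spreading a given temperature difference over a longer distance does not remove the transition.

\subsection{Particle on a Circle}
Let $M$ be a circle of length one and $\gamma=1$. Denote the averages of $T$ and $\beta$ over $M$ by $\bar T$ and $\bar\beta$. Consider the closed flight $p=\rho+\phi(q)$, with $\phi$ periodic and $\rho$ large. Its control is $u=(1+\phi')v$. With $\kappa=1+2\alpha$,
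\begin{align}
\lim_{\rho\to\infty}\rho^{1-r}(\cA-\alpha\cS)=\frac14\int_M\beta\left((\phi')^2+2\kappa\phi'+1\right)dq.
\end{align}
For $\phi'=\kappa(T/\bar T-1)$ the integral equals $\kappa^2/\bar T+(1-\kappa^2)\bar\beta$. If $\alpha>0$ and this number is negative, then repeating the loop many times shows that $\alpha_*\leq\alpha$. Together with Lemma \ref{lem:J} this gives
\begin{align}
\frac{T_{\max}+T_{\min}}{T_{\max}-T_{\min}}\leq1+2\alpha_*\leq\left(1-\frac1{\bar\beta\bar T}\right)^{-1/2}.
\end{align}
The two sides coincide in the limit where $T$ takes each of its extreme values on half of the circle. So the general lower bound on $\alpha_*$ cannot be improved.

\subsection{Non-Quadratic Kinetic Energies}
The results cover the polynomials $K=\sum_{l=1}^kd_l|z|^{2l}$ with $d_l\geq0$ and $d_1,d_k>0$, since the leading coefficient can be absorbed into $\eps$. Here $r=2k$ and the crossover time is $\eps^{-k}$. They also cover the nuclear interaction $K=|z|^2/2+c_1\ln^2(1+c_2|z|^2)$, $c_1,c_2>0$, considered in \cite{BW}, for which $r=2$. The homogenized equation is the same for all these kinetic energies, but the time up to which it describes the entropy fluctuations depends on $r$.

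\section{Flights}\label{sec:flights}
The following two assumptions are in force from now on. The constants $c,C>0$ may change from line to line and never depend on $\eps$ or $t$.

\begin{assumption}\label{a1}
$M$ is compact, connected and without boundary. The coefficients $T,\gamma,B,F,\sigma$ are smooth, $\gamma$ is symmetric and positive definite, $B$ is antisymmetric, and $\sigma\sigma^T=2T\gamma$. The temperature $T$ is positive and not constant.
\end{assumption}

\begin{assumption}\label{a2}
$K(z)=\tilde K(|z|^2)$, where $\tilde K\geq0$ is smooth on $[0,\infty)$, $\tilde K'>0$, and all derivatives of $\tilde K$ grow at most polynomially. For some $r\geq2$, as $|z|\to\infty$,
\begin{align}
\frac{2\tilde K'(|z|^2)}{|z|^{r-2}}\to1,\qquad|\nabla^2K(z)|=o(|z|^{2r-2}).
\end{align}
\end{assumption}
In particular, $\nabla K(z)=\varkappa(z)v(z)$ for $z\neq0$, with $\varkappa\to1$ at infinity. Also $K/K_0\to1$ at infinity, and $\tilde K'\geq c$.

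\subsection{The Cost Function}
Along a flight,
\begin{align}\label{dK0}
\frac{d}{ds}K_0(p)=v\cdot u-v\cdot\gamma v.
\end{align}
Let $\cD(\omega)=\int|v|^2ds$ and fix $b=\beta_{\min}/2$. The quadratic form $\frac14\beta u\cdot\gamma^{-1}u-b(v\cdot u-v\cdot\gamma v)$ is positive definite in $(u,v)$. Therefore every flight from rest satisfies
\begin{align}\label{energy}
\sup_sK_0(p_s)+\cD(\omega)\leq C\cA(\omega).
\end{align}
We will use three elementary flights.
\begin{enumerate}[(F1)]
\item A point with $|p|\leq\delta$ can be reached from rest, or brought to rest, in time $\delta^{2-r}$ and with $\cA+|\cS|\leq C\delta^r$. To do so, move along a geodesic and let $|p|$ vary linearly in time. Then $|u|\leq C\delta^{r-1}$.
\item Any two rest points can be joined in time $\tau$, with $\cA+|\cS|\to0$ as $\tau\to\infty$, uniformly in the points. Follow a minimizing geodesic with $|p_s|=\rho\sin(\pi s/\tau)$. Then $\rho^{r-1}\leq C/\tau$, $|u|\leq C/\tau$ and $|\cS|\leq C\rho^r$.
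\item {\em Relaxation} is the flight with $u=0$. It has zero action, and $d|p|/ds\leq-c|v|$. So $|p|$ decreases to zero and the distance traveled is at most $C|p|$. Its entropy increases to a limit
\begin{align}\label{Srel}
\cS_{\rm rel}(q,p)\geq\max\{\beta_{\min},\,\beta(q)-C|p|\}\,K_0(p).
\end{align}
\end{enumerate}
By using (F3), (F1) and (F2) in turn, any flight can be prolonged to a prescribed rest point with an arbitrarily small gain of action and an arbitrarily small loss of entropy.

\begin{lemma}\label{lem:J}
The function $J$ is finite, non-decreasing, subadditive and uniformly continuous. For small $y$,
\begin{align}\label{J_small}
cy^{r/(r+1)}\leq J(y)\leq Cy^{r/(r+1)}.
\end{align}
Moreover, $J(y)/y\to\alpha_*$ as $y\to\infty$, and $T_{\min}/(T_{\max}-T_{\min})\leq\alpha_*<\infty$.
\end{lemma}
\begin{proof}
Integration by parts gives
\begin{align}\label{S_parts}
\cS(\omega)=-\big[\beta K_0\big]_0^\tau+\int_0^\tau K_0\,\nabla_q\beta\cdot v\,ds.
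\end{align}
For a flight from rest, \req{energy} then yields $\cS\leq C\cD\sup|p|\leq C\cA^{1+1/r}$. This is the lower bound in \req{J_small}. For the upper bound, start at a point where $\nabla_q\beta\neq0$ and move in that direction. Accelerate to $|p|=\delta$ and return to rest, as in (F1). For small $\delta$ this flight has $\cA\leq C\delta^r$ and $\cS\geq c\delta^{r+1}$.

Concatenation gives $J(y)\leq J(y_1)+J(y_2)$ whenever $y<y_1+y_2$. In particular, $J(y+\eta)\leq J(y)+J(2\eta)$. So $J$ is finite and uniformly continuous, and hence subadditive. Fekete's lemma gives $J(y)/y\to\alpha_*<\infty$.

Finally, let $\alpha=T_{\min}/(T_{\max}-T_{\min})$ and $k(q)=\alpha(\beta_{\max}-\beta(q))$. Then $0\leq k\leq\beta$. For a flight from rest, \req{dK0} gives
\begin{align*}
\cA-\alpha\cS-\alpha\beta_{\max}K_0(p_\tau)&=\int_0^\tau\left(\tfrac14\beta u\cdot\gamma^{-1}u+k(v\cdot\gamma v-v\cdot u)\right)ds\\
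&\geq\int_0^\tau(k-k^2/\beta)\,v\cdot\gamma v\,ds\geq0.
\end{align*}
Thus $\alpha_*\geq\alpha$.
\end{proof}
The same ratio of temperatures appears, as a sufficient condition, in the fluctuation theorem for oscillator chains \cite{RBT}.

\subsection{Probability of a Flight}
The process $(q_{hs},p_{hs})$ solves
\begin{align}
dq=v_\eps(p)ds,\qquad Dp=(hF-\tilde\gamma v_\eps(p))ds+\sqrt h\,\sigma dW_s,
\end{align}
with a new Wiener process and $v_\eps(p)=\eps^{(r-1)/2}\nabla K(p/\sqrt\eps)$. By Assumption \ref{a2}, $v_\eps\to v$ and $hK(p/\sqrt\eps)\to K_0(p)$, locally uniformly. Hence, on bounded paths of bounded duration, $hS_{hs}$ differs by $o(1)$ from the right side of \req{S_parts}. The latter is continuous in the uniform norm.

We use the Freidlin--Wentzell theorem in the following form \cite{FW,BaC}. Suppose that $b_\eps\to b_0$ uniformly, that $b_0$ and $\sigma$ are bounded and Lipschitz, and that the initial points converge. Then the solutions of $dX=b_\eps(X)ds+\sqrt h\,\sigma(X)dW$ satisfy a large deviation principle in the uniform norm on bounded time intervals, with speed $1/h$. The rate of a path is the infimum of $\frac12\int|f|^2ds$ over all $f$ with $\dot X=b_0(X)+\sigma(X)f$.

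We apply this after embedding $TM$ in a Euclidean space and cutting off the coefficients at large $|p|$. The cutoff does not affect the events below. Since $\sigma\sigma^T=2T\gamma$, the rate is $\cA$.

\begin{lemma}\label{lem:FW}
\begin{enumerate}[(a)]
\item Let $\omega$ be a flight from rest with final momentum $p_\omega$, and let $\eta>0$. There exist $\delta,\tau_0>0$ such that, for small $\eps$, all initial points with $|p|\leq\delta$ and all $\tau\in[\tau_0,2\tau_0]$,
\begin{align}
P_x\big(|hS_{h\tau}-\cS(\omega)|\leq\eta,\ |p_{h\tau}|\leq|p_\omega|+\delta\big)\geq e^{-(\cA(\omega)+\eta)/h}.
\end{align}
\item Let $L,\rho,\delta>0$ and $y\geq0$. Let $\mathcal E$ be the event that, for some $s\leq hL$, we have $hS_s\geq y$ and $|p|\leq\rho$ on $[0,s]$. Then
\begin{align}
\limsup_{\eps\to0}h\log\sup_{|p|\leq\delta}P_x(\mathcal E)\leq-J\big((y-C\delta^r)_+\big)+C\delta^r,
\end{align}
where $C$ does not depend on $L,\rho,\delta,y$.
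\end{enumerate}
\end{lemma}
\begin{proof}
By compactness, it is enough to consider sequences along which the initial points $(q,p)$ and the durations $\tau$ converge.

(a) Choose $\delta$ small and then $\tau_0$ large. From the limiting initial point, come to rest by (F1), travel to the start of $\omega$ by (F2), wait at rest, and follow $\omega$. The waiting time can be chosen so that this flight has the limiting duration. Its action and entropy are within $\eta/2$ of those of $\omega$. Prolong it by relaxation and apply the large deviation lower bound to a thin tube around it.

(b) Replace $hS$ by $\cS$ and $y$ by any $y'<y$ in the definition of $\mathcal E$. This defines a closed set of paths, which contains $\mathcal E$ for small $\eps$. Stop a flight in this set at the corresponding time and precede it by (F1). The result starts at rest and has entropy at least $y'-C\delta^r$. The claim follows from the large deviation upper bound and the continuity of $J$.
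\end{proof}

\subsection{Excursions of the Momentum}
With $b=\beta_{\min}/2$ as above,
\begin{align*}
\eps e^{-bK}\cL^\eps e^{bK}=-(b-Tb^2)\nabla K\cdot\gamma\nabla K+bT\gamma:\nabla^2K+\sqrt\eps\,bF\cdot\nabla K.
\end{align*}
Hence, for some $R_0$,
\begin{align}\label{basic_Lyap}
\cL^\eps e^{bK}\leq\eps^{-1}\left(C1_{|z|\leq R_0}-c(1+|z|)^{2r-2}e^{bK}\right).
\end{align}
It follows that solutions do not explode and that
\begin{align}\label{tight}
\sup_{t\geq0}E_x\big[e^{bK(z_t)}\big]\leq e^{bK(z)}+C.
\end{align}

\begin{lemma}\label{lem:exc}
There exist $c,C>0$ with the following property. For all $\delta,L>0$ and all sufficiently small $\eps$,
\begin{align}
P_x\Big(\sup_{s\leq L/h}|p_s|\geq\delta\Big)&\leq e^{-c\delta^r/h}&&\text{if }|p|\leq\delta/2,\label{upcross}\\
P_x\Big(\inf_{s\leq hL}|p_s|\geq\delta/2\Big)&\leq e^{(C\delta^r-c\delta^{2r-2}L)/h}&&\text{if }|p|\leq\delta.\label{duration}
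\end{align}
\end{lemma}
\begin{proof}
By \req{basic_Lyap} and optional stopping, the first probability is at most
\begin{align*}
\left(e^{b((\delta/2)^r/r+o(1))/h}+CL/(\eps h)\right)e^{-b(\delta^r/r+o(1))/h}.
\end{align*}
For the second, \req{basic_Lyap} shows that $\exp(bK(z_s)+c\delta^{2r-2}s/h^2)$ is a supermartingale as long as $|p_s|\geq\delta/2$.
\end{proof}

\section{A Lyapunov Function up to the Threshold}\label{sec:Lyap}

\subsection{The Hamilton--Jacobi Inequality}
\begin{proposition}\label{prop:HJ}
Let $\alpha>-1$. There exist $0<\delta_\alpha<\rho_\alpha\leq\infty$ and a function $G(q,p)$, smooth on $\{p\neq0\}$, such that, with $U=G-\alpha\beta K_0$,
\begin{align}
&cK_0\leq G\leq CK_0,\qquad U\geq cK_0\ \text{ for }|p|\leq\delta_\alpha,\label{HJ1}\\
&|\nabla G|\leq C|p|^{r-1}(1+|p|),\qquad\nabla^2G\leq C|p|^{r-2}(1+|p|)\,{\rm Id},\label{HJ2}
\end{align}
and, for $0<|p|\leq\rho_\alpha$,
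\begin{align}\label{HJ3}
v\cdot\nabla_qG-\tilde\gamma v\cdot\nabla U+T\nabla U\cdot\gamma\nabla U\leq-c\left(|v|^2+|\nabla U|^2\right).
\end{align}
If $\alpha<\alpha_*$, one can take $\rho_\alpha=\infty$.
\end{proposition}
\begin{proof}
If $-1<\alpha\leq0$, let $G=\kappa K_0$, with $\kappa>0$ so small that $k=\kappa-\alpha\beta$ satisfies $0<k<\beta$. The left side of \req{HJ3} is then $-(k-k^2/\beta)v\cdot\gamma v$. If $\alpha\geq\alpha_*$, let $G=(\alpha+\frac12)\beta K_0$. The left side is then $-\frac14\beta v\cdot\gamma v+O(|p||v|^2)$, and we take $\rho_\alpha$ small. It remains to treat $0<\alpha<\alpha_*$.

{\em Step 1: The value function.}
Let $\omega$ be a flight from rest to $(q,p)$. Prolonging it by relaxation shows that $\cA\geq\alpha_*(\cS+\cS_{\rm rel}(q,p))$. Hence
\begin{align*}
\cA-\alpha\cS\geq(1-\alpha/\alpha_*)\cA+\alpha\cS_{\rm rel}(q,p).
\end{align*}
By \req{energy}, there is a $\kappa\in(0,1)$ such that the functional $\cJ=\cA-\alpha\cS-\kappa(\cA+\cD)$ satisfies
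\begin{align}\label{coercive}
\cJ(\omega)\geq\kappa\big(\cA(\omega)+K_0(p)\big)+\alpha\cS_{\rm rel}(q,p).
\end{align}
Let $G_0(q,p)$ be the infimum of $\cJ$ over all flights from rest to $(q,p)$. By (F1), \req{Srel} and \req{coercive}, $G_0$ satisfies \req{HJ1}.

{\em Step 2: Regularity.}
Fix $(q,p)$ with $\rho=|p|>0$. Take a flight from rest to $(q,p)$ with $\cJ\leq G_0(q,p)+\eta$, where $\eta\leq\rho^r$. By \req{coercive}, its action is at most $C\rho^r$.

On the last stretch where $\rho/2\leq|p_s|\leq2\rho$, change time by $d\vartheta=|p_s|^{r-2}ds$, with $\vartheta=0$ at the endpoint. Then $dq/d\vartheta=p$ and $Dp/d\vartheta=-\tilde\gamma p+\tilde u$, where $\tilde u=|p|^{2-r}u$. The bound on the action becomes
\begin{align}\label{u_bound}
\int|\tilde u|^2d\vartheta\leq C\rho^2.
\end{align}
Thus $\big||p_\vartheta|-\rho\big|\leq C\rho(|\vartheta|^{1/2}+|\vartheta|)$ on this stretch. Since the flight starts at rest, the stretch contains the interval $[-\ell,0]$, where
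\begin{align}
\ell=c/(1+\rho)
\end{align}
and $c$ is small. During this interval the position stays within distance $2\rho\ell\leq2c$ of $q$. We can therefore describe it by a curve $y(\vartheta)$ in normal coordinates at $q$. With primes denoting $\vartheta$-derivatives,
\begin{align*}
\tilde u=y''+\Gamma(y)(y',y')+\tilde\gamma(y)y',
\end{align*}
where $\Gamma$ are the Christoffel symbols. The contribution of $[-\ell,0]$ to $\cJ$ has the form
\begin{align}\label{last_piece}
\int_{-\ell}^0|y'|^{r-2}Q_y(Y)\,d\vartheta,\qquad Y=(\tilde u,y'),
\end{align}
where $Q_y$ is a quadratic form with smooth coefficients and $|y'|$ is the Riemannian norm. All bounds on the coefficients are uniform in $q$.

For $k\in T_qM$ with $|k|\leq c'\rho$, $c'$ small, replace $y$ by $y+\zeta k$, where $\zeta(\vartheta)=\vartheta(1+\vartheta/\ell)^2$. This leaves $y$ and $y'$ unchanged at $-\ell$, and the speed remains comparable to $\rho$. Undoing the time change, we obtain a flight from rest to $(q,p+k)$. We have $|\zeta|\leq\ell$, $|\zeta'|\leq1$, $|\zeta''|\leq C/\ell$ and $\rho\ell\leq1$. Consequently,
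\begin{align*}
|\partial_kY|\leq C/\ell,\qquad|\partial_k^2Y|\leq C\leq C/(\rho\ell).
\end{align*}
Also, the $j$th $k$-derivatives of the coefficients of $|y'|^{r-2}Q_y$ are $O(\rho^{r-2-j})$ for $j\leq2$. By \req{u_bound}, the perturbed curves satisfy $\int|Y|^2d\vartheta\leq C\rho^2/\ell$. So for $j=1,2$ the $j$th $k$-derivative of \req{last_piece} is bounded by
\begin{align*}
C\rho^{r-j}\int_{-\ell}^0\left(\rho^{-2}|Y|^2+\ell^{-2}\right)d\vartheta\leq C\rho^{r-j}(1+\rho).
\end{align*}
Letting $\eta\to0$, we find
\begin{align*}
G_0(q,p+k)-G_0(q,p)&\leq C\rho^{r-1}(1+\rho)|k|,\\
G_0(q,p+k)+G_0(q,p-k)-2G_0(q,p)&\leq C\rho^{r-2}(1+\rho)|k|^2.
\end{align*}
The final position can be moved in the same way. Add a second perturbation $\zeta_0k'$, where $\zeta_0$ is the cubic with $\zeta_0(0)=1$ and $\zeta_0'(0)=\zeta_0(-\ell)=\zeta_0'(-\ell)=0$. The cost changes by at most $C(|k|+|k'|)$, with $C$ uniform for $\rho$ in compact subsets of $(0,\infty)$. Thus $G_0$ is locally Lipschitz on $\{p\neq0\}$ and satisfies \req{HJ2} there in the sense of distributions.

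{\em Step 3: The differential inequality.}
Along any flight, the increment of $G_0$ is at most $\cJ$. At a point where $G_0$ is differentiable, apply this to a short flight with smooth control. With $U_0=G_0-\alpha\beta K_0$ we obtain, for every $u$,
\begin{align*}
v\cdot\nabla_qG_0+(u-\tilde\gamma v)\cdot\nabla U_0\leq\tfrac14(1-\kappa)\beta u\cdot\gamma^{-1}u-\kappa|v|^2.
\end{align*}
Optimizing over $u$ gives, almost everywhere,
\begin{align}\label{HJ_ae}
H(dG_0)\equiv v\cdot\nabla_qG_0-\tilde\gamma v\cdot\nabla U_0+\frac{T}{1-\kappa}\nabla U_0\cdot\gamma\nabla U_0\leq-\kappa|v|^2.
\end{align}
The function $H$ is continuous, and convex in the covector $dG_0$.

{\em Step 4: Smoothing.}
Cover $M$ by finitely many charts with orthonormal frames. Multiply a subordinate partition of unity by a dyadic partition in $|p|$. This gives a partition of unity $(\varphi_i)$ on $\{p\neq0\}$ with compact supports, bounded overlap, and $|\nabla^j\varphi_i|\leq C|p|^{-j}$ for $j=1,2$. Near the support of $\varphi_i$, let $G_i$ be a mollification of $G_0$ in the corresponding trivialization. Set $G=\sum_i\varphi_iG_i$. Then
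\begin{align*}
dG&=\sum_i\varphi_i\,dG_i+\sum_i(G_i-G_0)d\varphi_i,\\
\nabla^2G&=\sum_i\big(\varphi_i\nabla^2G_i+\nabla\varphi_i\otimes\nabla G_i+\nabla G_i\otimes\nabla\varphi_i+(G_i-G_0)\nabla^2\varphi_i\big).
\end{align*}
As its mollification radius tends to zero, $G_i$ converges uniformly to $G_0$, has bounded differential, and satisfies \req{HJ2} with a constant independent of $i$. By Jensen's inequality and \req{HJ_ae}, it also satisfies $H(dG_i)\leq-\kappa|v|^2+o(1)$. We choose each radius small enough and use the convexity of $H$ once more. Then $G$ satisfies \req{HJ1}, \req{HJ2} and $H(dG)\leq-\kappa|v|^2/2$. Since $(1-\kappa)^{-1}>1$, this implies \req{HJ3}.
\end{proof}

\subsection{The Tilted Generator}
Let $\Phi=\beta K+\log Z$, so that $\nabla_q\Phi=(K-\av K)\nabla_q\beta$. Integration by parts in \req{S_def} gives
\begin{align}\label{S_hat}
\hat S_t\equiv S_t+\Phi(x_t)-\Phi(x_0)=\eps^{-1/2}\int_0^t(\cL_1\Phi)(x_s)ds,
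\end{align}
and $\cL_1\Phi=\xi\cdot\nabla K+g$. The Feynman--Kac generator associated with the weight $e^{\alpha\hat S_t}$ is therefore
\begin{align}
\cL^\eps_\alpha=\eps^{-1}\cL_0+\eps^{-1/2}\cN,\qquad\cN=\cL_1+\alpha(\xi\cdot\nabla K+g).
\end{align}

\begin{lemma}\label{lem:Lyap}
Let $\alpha>-1$. There exist $R_0$ and, for small $\eps$, smooth positive functions $\cV=\cV_\eps$ such that
\begin{align}
&\cL^\eps_\alpha\cV\leq\eps^{-1}\left(C1_{|z|\leq R_0}-\cV\right)&&\text{for }|p|\leq\rho_\alpha,\label{V1}\\
&ce^{c|z|^r-\alpha\Phi}\leq\cV\leq Ce^{C|z|^r}&&\text{everywhere},\label{V2}\\
&\cV\geq ce^{c|z|^r}&&\text{for }|p|\leq\delta_\alpha.\label{V3}
\end{align}
\end{lemma}
\begin{proof}
Let $G^\eps(q,z)=h^{-1}G(q,\sqrt\eps z)$, and define $U^\eps$ from $U$ in the same way. Put $\Xi=G^\eps-\alpha\beta K$ and $\cV=\exp(\varphi(|z|)\Xi)$. Here $0\leq\varphi\leq1$ is smooth, vanishes on $[0,1]$ and equals one on $[2,\infty)$. The bounds \req{V2} and \req{V3} follow from \req{HJ1} and $K/K_0\to1$.

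For $|z|\geq2$,
\begin{align}\label{V_calc}
\eps\cV^{-1}\cL^\eps_\alpha\cV={}&\sqrt\eps\,\nabla K\cdot\nabla_qG^\eps-\tilde\gamma\nabla K\cdot\nabla\Xi+T\nabla\Xi\cdot\gamma\nabla\Xi\\
&+T\gamma:\nabla^2\Xi+\sqrt\eps\big(F\cdot\nabla\Xi+\alpha(\beta F-\av K\nabla_q\beta)\cdot\nabla K\big).\notag
\end{align}
Write $v=v(z)$ and $X=|v|^2+|\nabla U^\eps|^2$. After rescaling, \req{HJ3} reads
\begin{align}\label{HJ_scaled}
\sqrt\eps\,v\cdot\nabla_qG^\eps-\tilde\gamma v\cdot\nabla U^\eps+T\nabla U^\eps\cdot\gamma\nabla U^\eps\leq-cX.
\end{align}
We have $\nabla K=\varkappa v$ and $\nabla\Xi=\nabla U^\eps-\alpha\beta(\varkappa-1)v$. So the first line of \req{V_calc} equals $\varkappa$ times the left side of \req{HJ_scaled}, up to $O(|\varkappa-1|X)$. By \req{HJ2}, $\nabla^2G^\eps\leq C|z|^{r-2}(1+|z|){\rm Id}$. Together with Assumption \ref{a2}, this shows that the second line is bounded above by $o(X)$ as $|z|\to\infty$, uniformly in $\eps$. Hence \req{V_calc} is at most $-1$ for $|z|\geq R_0$, if $R_0$ is large.

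On $1\leq|z|\leq R_0$, the functions $G^\eps$ and $\nabla G^\eps$ are bounded uniformly in $\eps$. The quantities $\nabla^2G^\eps$ and $\sqrt\eps\,v\cdot\nabla_qG^\eps$ are bounded above there, the latter by \req{HJ_scaled}. Thus $\cL^\eps_\alpha\cV\leq C/\eps$ on $|z|\leq R_0$, which completes the proof of \req{V1}.
\end{proof}

\section{Derivation of the Limiting Eigenvalue Problem}\label{sec:limit}
Let $\cP$ be the class of smooth functions on $TM$ whose derivatives of all orders grow at most polynomially in $z$. If $f\in\cP$ and $\av f=0$, then $\cL_0\phi=-f$ has a unique solution $\phi\in\cP$ with $\av\phi=0$; see \ref{app:cell}. If $f$ is even or odd in $z$, so is $\phi$. In particular, $\chi$ is well defined and odd. Moreover, $a=\av{T\nabla\chi\cdot\gamma\nabla\chi}$ is non-negative, and positive wherever $\nabla_q\beta\neq0$.

A dagger will denote the replacement of $B$ by $-B$. Integration by parts shows that $\cL_0^\dagger$ is the adjoint of $\cL_0$ with respect to $\av\cdot$.

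\begin{lemma}\label{lem:corr}
Let $\psi>0$ be the principal eigenfunction of $\cG_\alpha$. There exist $\psi_1,\psi_2,\psi_3\in\cP$ and $N$ such that $\psi^\eps=\psi+\eps^{1/2}\psi_1+\eps\psi_2+\eps^{3/2}\psi_3$ satisfies
\begin{align}
\left|(\cL^\eps_\alpha-e(\alpha))\psi^\eps\right|\leq C\eps(1+|z|)^N.
\end{align}
\end{lemma}
\begin{proof}
For $f\in\cP$ we have $\av{f\nabla K}=T\av{\nabla f}$. Hence, in an orthonormal frame, $\av{z_j\partial_iK}=T\delta_{ij}$ and
\begin{align*}
\av{(K-\av K-T)z_j\partial_iK}=T\left(\av{z_j\partial_iK}-T\delta_{ij}\right)=0.
\end{align*}
Thus $\av{gz}=0$. Since $\cL_0^\dagger z=-\tilde\gamma^T\nabla K$, we get $\tilde\gamma^T\av{\chi\nabla K}=\av{gz}=0$. Therefore
\begin{align}\label{orth}
\av{\chi\nabla K}=0,\qquad\av{\nabla\chi}=0.
\end{align}
Taking the divergence in $q$ of the first identity gives
\begin{align}\label{orth2}
\av{\nabla K\cdot\nabla_q\chi}=\av{\chi\nabla K\cdot\nabla_q\Phi}=\av{\chi g}=a.
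\end{align}

Set $w=\tilde\gamma^{-T}(\nabla_q+\alpha\xi)\psi$ and $\psi_1=z\cdot w+\alpha\psi\chi$. Then $\cL_0\psi_1=-\cN\psi$. The identities above yield
\begin{align*}
\av{\cN(z\cdot w)}&=T\,{\rm div}\,w+F\cdot w+\alpha T\xi\cdot w=\big(\nabla_q+(1+\alpha)\xi\big)\cdot(Tw),\\
\av{\cN(\psi\chi)}&=(1+\alpha)a\psi.
\end{align*}
So $\av{\cN\psi_1}=\cG_\alpha\psi=e(\alpha)\psi$, and we can solve $\cL_0\psi_2=e(\alpha)\psi-\cN\psi_1$. The function $\psi_1$ is odd and $\cN$ reverses parity, so $\psi_2$ is even. Then $e(\alpha)\psi_1-\cN\psi_2$ is odd, and we can solve $\cL_0\psi_3=e(\alpha)\psi_1-\cN\psi_2$. With these choices,
\begin{align*}
(\cL^\eps_\alpha-e(\alpha))\psi^\eps=\eps\big(\cN\psi_3-e(\alpha)\psi_2\big)-\eps^{3/2}e(\alpha)\psi_3,
\end{align*}
which proves the lemma.
\end{proof}

\begin{lemma}\label{lem:e}
The function $e$ is real analytic and strictly convex, and $c\alpha^2-C\leq e(\alpha)\leq C(1+\alpha^2)$. Moreover, $e(\alpha)=e^\dagger(-1-\alpha)$ and $e(0)=e(-1)=0$.
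\end{lemma}
\begin{proof}
The principal eigenvalue is simple and isolated, hence analytic in $\alpha$. The adjoint of $\cG_\alpha$ is $\cG^\dagger_{-1-\alpha}$, and $\cG_01=0$. This gives the last two claims. The upper bound follows from $\cG_\alpha1\leq C(1+\alpha^2)$.

Let $\bar q_t$ be the diffusion generated by $\cG_0$, written with noise term $\tilde\gamma^{-1}\sigma dW$, and let $\pi$ be its invariant law. Put $f={\rm div}(T\tilde\gamma^{-T}\xi)+T\xi\cdot\tilde\gamma^{-T}\xi+a$. With an independent Wiener process $W'$ and all coefficients evaluated at $\bar q_s$, define
\begin{align}\label{S_bar}
\bar S_t=\int_0^tf\,ds+\int_0^t\xi\cdot\tilde\gamma^{-1}\sigma\,dW_s+\int_0^t\sqrt{2a}\,dW'_s.
\end{align}
By It\^o's formula, $\cG_\alpha$ is the Feynman--Kac generator for the weight $e^{\alpha\bar S_t}$. So $e(\alpha)=\lim t^{-1}\log E_\pi[e^{\alpha\bar S_t}]$ is convex. Integrating out $W'$ and applying Jensen's inequality gives
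\begin{align*}
e(\alpha)\geq\alpha\int f\,d\pi+\alpha^2\int a\,d\pi.
\end{align*}
Here $\int a\,d\pi>0$ because $T$ is not constant. Finally, a convex analytic function that is not affine is strictly convex.
\end{proof}

The term $\int a\,ds+\int\sqrt{2a}\,dW'$ in \req{S_bar} is the anomalous entropy of \cite{CBEA,BC}. By Lemma \ref{lem:e}, $e'$ is a bijection of $\mathbb R$. We write
\begin{align}
s_-=e'(-1),\qquad\bar s=e'(0),\qquad s_*=e'(\alpha_*).
\end{align}
Then $s_-<0<\bar s<s_*$, $I_0(\bar s)=0$, and $I_0(s)=-s$ for $s\leq s_-$.

\section{Exponential Moments}\label{sec:moments}
Let $\tau_\alpha$ be the first time that $|p_t|\geq\rho_\alpha$, so that $\tau_\alpha=\infty$ if $\alpha<\alpha_*$. Define the event
\begin{align}
\cB_t=\Big\{\sup_{s\leq t}|z_s|\leq\log(1/\eps)\Big\}.
\end{align}

\begin{proposition}\label{prop:mom}
Let $\alpha>-1$ and $R>0$, and write $e=e(\alpha)$. The following hold for small $\eps$.
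\begin{enumerate}[(a)]
\item For every initial point with $|p|<\rho_\alpha$ and every bounded stopping time $\tau\leq\tau_\alpha$,
\begin{align}
E_x\big[\exp(\alpha S_\tau-(e+C\eps)\tau)\big]\leq C\eps^{-2}\exp(C|z|^r).
\end{align}
\item For every initial point with $|z|\leq R$ and every $t\geq0$,
\begin{align}
c\exp((e-C\eps)t)&\leq E_x\big[\exp(\alpha S_t);\cB_t\big]\\
&\leq E_x\big[\exp(\alpha S_t);t<\tau_\alpha\big]\leq C\exp((e+C\eps)t).\notag
\end{align}
\end{enumerate}
\end{proposition}
\begin{proof}
We may assume that $R_0\geq R$ in Lemma \ref{lem:Lyap}. Let $\varphi$ be a smooth function of $|p|$ with values in $[0,1]$, equal to one for $|p|\leq\delta_\alpha/2$ and to zero for $|p|\geq\delta_\alpha$. Where $\varphi\neq1$ we have $\eps^{-1}\leq C|z|^2$. So Lemma \ref{lem:corr} and \req{V3} give
\begin{align*}
\left|(\cL^\eps_\alpha-e)(\varphi\psi^\eps)\right|\leq C\eps(1+|z|)^{N'}1_{|p|\leq\delta_\alpha}\leq C_1\eps\cV
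\end{align*}
for some $N'$ and some $C_1\geq1$. Define
\begin{align}
\Psi_\pm=\varphi\psi^\eps\pm2C_1\eps^2\cV.
\end{align}
By \req{V1}, for small $\eps$ and $|p|\leq\rho_\alpha$,
\begin{align}\label{barrier}
\pm(\cL^\eps_\alpha-e)\Psi_\pm\leq C\eps1_{|z|\leq R_0}.
\end{align}

For $|z|\leq\log(1/\eps)$ we have $\varphi\psi^\eps=\psi+o(1)$. For larger $|z|$ we have $\eps^2\geq\exp(-2|z|)$, so \req{V3} gives $|\varphi\psi^\eps|\leq\eps^2\cV$. Consequently:
\begin{itemize}
\item $\Psi_\pm\geq c$ on $|z|\leq R_0$;
\item $\eps^2\cV\leq\Psi_+\leq C\cV$ everywhere;
\item $\Psi_-\leq C$, and $\Psi_-<0$ for $|z|\geq\log(1/\eps)$.
\end{itemize}

It follows that $(\cL^\eps_\alpha-e-C\eps)\Psi_+\leq0$ for $|p|\leq\rho_\alpha$. Hence
\begin{align}\label{supermart}
\exp\big(\alpha\hat S_s-(e+C\eps)s\big)\Psi_+(x_s),
\end{align}
stopped at $\tau_\alpha$, is a positive supermartingale. By \req{V2}, $\exp(-\alpha\Phi)\leq C\eps^{-2}\Psi_+$. Together with \req{S_hat}, this proves (a).

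Next apply It\^o's formula to $\exp(s/\eps+\alpha\hat S_s)\cV(x_s)$. We use \req{V1}, the inequality $1_{|z|\leq R_0}\leq C\Psi_+$, and the supermartingale \req{supermart}. For $|z|\leq R$ this gives
\begin{align}\label{V_moment}
E_x\big[\exp(\alpha\hat S_t)\cV(x_t);t<\tau_\alpha\big]&\leq C\exp(-t/\eps)+\frac C\eps\int_0^t\exp\Big(\frac{s-t}\eps+(e+C\eps)s\Big)ds\notag\\
&\leq C\exp((e+C\eps)t).
\end{align}
By \req{V2}, this implies the upper bound in (b).

On the bounded open set $\{\Psi_->0\}$ we have $(\cL^\eps_\alpha-e+C\eps)\Psi_-\geq0$. Stop the corresponding submartingale on leaving this set, where $\Psi_-=0$. We obtain
\begin{align*}
E_x\big[\exp(\alpha\hat S_t);\cB_t\big]\geq c\exp((e-C\eps)t).
\end{align*}
By \req{V3} and \req{V_moment}, the event $|z_t|^r>C_2(1+\eps t)$ contributes less than half of the right side if $C_2$ is large. On its complement, $|S_t-\hat S_t|\leq C(1+\eps t)$. This proves the lower bound in (b).
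\end{proof}

We now fix the initial condition. Let $\lambda(dx)=dq\,dz$ denote the Liouville measure.
\begin{assumption}\label{a3}
The law $\nu$ of $x_0=(q_0,z_0)$ has compact support and does not depend on $\eps$. For some $R_1,c>0$ it satisfies $\nu\geq c\lambda$ on the set $D_1=\{|z|\leq R_1\}$.
\end{assumption}
An example is local equilibrium conditioned on bounded kinetic energy. The lower bound on $\nu$ is used only in Lemma \ref{lem:negative}, which concerns values $s<s_-$.

\begin{theorem}\label{thm:moments}
Suppose that Assumptions \ref{a1}--\ref{a3} hold. If $-1<\alpha<\alpha_*$, there exists $C$ such that, for small $\eps$ and all $t\geq0$,
\begin{align}
\left|\log E\big[e^{\alpha S_t}\big]-te(\alpha)\right|\leq C(1+\eps t).
\end{align}
If $\alpha>\alpha_*$, there exist $c,C>0$ such that, for small $\eps$ and all $t\geq Ch$,
\begin{align}
\log E\big[e^{\alpha S_t}\big]\geq c\,t\eps^{-r}.
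\end{align}
\end{theorem}
\begin{proof}
The first claim is Proposition \ref{prop:mom}(b) with $\tau_\alpha=\infty$.

If $\alpha>\alpha_*$, there exist a flight $\omega$ from rest to rest and an $\eta>0$ such that
\begin{align*}
c_0\equiv\alpha(\cS(\omega)-\eta)-\cA(\omega)-\eta>0.
\end{align*}
Take $\delta$ and $\tau_0$ from Lemma \ref{lem:FW}(a). Every $t\geq h\tau_0$ can be written as $t=kh\tau$ with $k\in\mathbb N$ and $\tau\in[\tau_0,2\tau_0]$. The event in that lemma ends in the set $|p|\leq\delta$, so we can apply it $k$ times by the Markov property. This gives $E[e^{\alpha S_t}]\geq e^{c_0k/h}$, and $k/h\geq t/(2\tau_0\eps^r)$.
\end{proof}

\section{The Large Deviation Principle}\label{sec:LDP}
In this section all limits are taken along a sequence for which $\eps\to0$, $t\to\infty$ and $th\to\theta\in[0,\infty]$. The function $I_0$ is non-increasing on $(-\infty,\bar s]$ and non-decreasing on $[\bar s,\infty)$, and $J$ is non-decreasing. So the minima in \req{I_theta} and \req{I_infty} may be restricted to $0\leq y\leq(s-\bar s)_+$. It follows that $I_\theta$ is continuous, equals $I_0$ on $(-\infty,\bar s]$, and is non-decreasing on $[\bar s,\infty)$.

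\subsection{Upper Bound}
\begin{lemma}\label{lem:upper}
We have
\begin{align}
\limsup t^{-1}\log P(S_t\leq st)&\leq-I_\theta(s)\quad\text{for }s\leq\bar s,\\
\limsup t^{-1}\log P(S_t\geq st)&\leq-I_\theta(s)\quad\text{for }s\geq\bar s.
\end{align}
\end{lemma}
\begin{proof}
The first bound follows from Chebyshev's inequality and Theorem \ref{thm:moments} with $-1<\alpha\leq0$. For $\theta=\infty$ the second follows in the same way, because $I_\infty(s)=\sup_{0\leq\alpha<\alpha_*}(\alpha s-e(\alpha))$ for $s\geq\bar s$.

If $\theta=0$, then \req{upcross} gives $t^{-1}\log P(\tau_\alpha\leq t)\to-\infty$ for every $\alpha\geq0$. The second bound then follows from Proposition \ref{prop:mom}(b).

It remains to treat $0<\theta<\infty$. Fix $s>\bar s$, a small $\eta>0$ and a large $\Lambda$. Choose a finite set $\mathbb A\subset[0,\infty)$, containing $0$, such that
\begin{align}\label{grid}
\max_{\alpha\in\mathbb A}(\alpha s'-e(\alpha))\geq I_0(s')-\eta\quad\text{for all }s'\in[\bar s,s].
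\end{align}
Fix $0<\delta<\min_{\alpha\in\mathbb A}\rho_\alpha$. Two further parameters, $\delta_1<\delta/2$ and $\eta_1>0$, will be chosen last.

Set $\tau_0'=0$. Let $\tau_j$ be the first time after $\tau_{j-1}'$ at which $|p|=\delta_1$, and let $\tau_j'$ be the first time after $\tau_j$ at which $|p|=\delta_1/2$. All these times are truncated at $t$. If $\tau_j<t$, we call $[\tau_j,\tau_j']$ an excursion. We call it {\em large} if $|p|$ reaches $\delta$ during it.

Each large excursion contains an upcrossing from $\delta/2$ to $\delta$. By Lemma \ref{lem:exc} and the strong Markov property, there exist $N,N_1,L,\rho$ such that the following hold outside an event of probability $O(e^{-\Lambda/h})$:
\begin{itemize}
\item there are at most $N_1$ excursions, and at most $N$ of them are large;
\item every excursion lasts at most $hL$;
\item $|p|\leq\rho$ on $[0,t]$.
\end{itemize}
It is essential that $N$ depends only on $\delta$ and $\Lambda$, and not on $\delta_1$.

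For each large excursion, let $y_j$ be the largest multiple of $\eta_1$ not exceeding $h(S_{\tau_j'}-S_{\tau_j})_+$. On the event just described the $y_j$ are bounded, by \req{S_parts} and the remarks before Lemma \ref{lem:FW}. So the set of indices of the large excursions, together with the numbers $y_j$, takes finitely many values. Their number does not depend on $\eps$. Fix one such value, let $\mathcal F$ be the corresponding part of the event, and put $Y=\sum_jy_j$.

On $\mathcal F$, the complement of the large excursions consists of at most $N+1$ intervals, of total length $t-O(h)$. Each starts with $|p|\leq\delta_1$ and has $|p|<\delta$ throughout. If also $S_t\geq st$, the entropy produced in these intervals is at least $st-(Y+N\eta_1)/h$.

We apply the exponential Chebyshev inequality to this entropy, with $\alpha\in\mathbb A$. Since the indices are fixed, the endpoints of all the intervals are stopping times. We condition on them successively, starting with the last. On the complementary intervals we use Proposition \ref{prop:mom}(a), and on the large excursions Lemma \ref{lem:FW}(b). The result is
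\begin{align*}
\limsup\frac1t\log P(S_t\geq st,\mathcal F)\leq{}&-\alpha\Big(s-\frac Y\theta\Big)+e(\alpha)-\frac1\theta\sum_jJ\big((y_j-C\delta_1^r)_+\big)\\
&+C(N+1)(\delta_1^r+\eta_1),
\end{align*}
where $C$ does not depend on $\delta_1$ or $\eta_1$. By subadditivity, the sum is at least $J((Y-CN\delta_1^r)_+)$. Since $J$ is uniformly continuous, we can choose $\delta_1$ and $\eta_1$ so small that the right side is at most
\begin{align*}
-\big(\alpha(s-y)-e(\alpha)\big)-\theta^{-1}J(\theta y)+\eta,\qquad y=Y/\theta.
\end{align*}
If $y\leq s-\bar s$, choose $\alpha$ by \req{grid}. Otherwise take $\alpha=0$ and use the monotonicity of $J$. In both cases the bound is at most $-I_\theta(s)+2\eta$. We sum over the finitely many events $\mathcal F$ and then let $\Lambda\to\infty$ and $\eta\to0$.
\end{proof}

\subsection{Lower Bound}
\begin{lemma}\label{lem:lower}
For $s\geq s_-$ and $\eta>0$,
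\begin{align}
\liminf t^{-1}\log P(|S_t/t-s|<\eta)\geq-I_\theta(s).
\end{align}
\end{lemma}
\begin{proof}
By continuity we may assume that $s=e'(\alpha)$ with $\alpha>-1$. Proposition \ref{prop:mom}(b) gives
\begin{align*}
t^{-1}\log E\big[e^{\alpha'S_t};\cB_t\big]\to e(\alpha')\quad\text{for all }\alpha'>-1.
\end{align*}
We argue as in the G\"artner--Ellis theorem \cite{DZ}. Under the probability measure proportional to $e^{\alpha S_t}1_{\cB_t}P$, Chebyshev's inequality with $\alpha'$ near $\alpha$ shows that $S_t/t\to s$ in probability. Hence
\begin{align}\label{thermal_lower}
\liminf t^{-1}\log P(|S_t/t-s|<\eta,\ \cB_t)\geq-I_0(s).
\end{align}
This holds in every joint limit. It proves the lemma if $\theta=0$ or $s\leq\bar s$.

Now let $\theta>0$, $0<y\leq s-\bar s$ and $\eta'>0$. We reserve a final time interval of length $o(t)$ for flights. Before it, we apply \req{thermal_lower} with $s-y$ in place of $s$. On that event the momentum is at most $\sqrt\eps\log(1/\eps)$ when the reserved interval begins, so Lemma \ref{lem:FW}(a) applies there.

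If $\theta<\infty$, choose a flight from rest with $\cS=\theta y$ and $\cA\leq J(\theta y)+\eta'$. Such a flight is obtained by stopping a near-minimizer when its entropy reaches $\theta y$. In time $h\tau_0$ the process then produces entropy within $\eta'/h$ of $\theta y/h$, with probability at least $\exp(-(J(\theta y)+2\eta')/h)$.

If $\theta=\infty$, choose a flight from rest to rest with $\cS>0$ and $\cA\leq(\alpha_*+\eta')\cS$. Apply Lemma \ref{lem:FW}(a), with tolerance $\eta'\cS$, successively $k=\lfloor yth/\cS\rfloor$ times. This takes time $kh\tau_0=o(t)$. Since $k\to\infty$, it produces entropy within $\eta'yt+o(t)$ of $yt$, with probability at least $\exp(-(\alpha_*+2\eta')yt)$.

In both cases we conclude by the Markov property, letting $\eta'\to0$ and optimizing over $y$.
\end{proof}

\begin{lemma}\label{lem:negative}
For $s<s_-$ and $\eta>0$,
\begin{align}
\liminf t^{-1}\log P(|S_t/t-s|<3\eta)\geq s-2\eta.
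\end{align}
\end{lemma}
\begin{proof}
Put $y=s_--s>0$. The particle will absorb heat rapidly at the end of the time interval.

{\em Step 1.} We show that there is a deterministic time $\tau=o(t)$ with
\begin{align}\label{absorb}
\int_{D_1}P_x(|S_\tau+yt|\leq\eta t)\,\lambda(dx)\geq\exp(-yt-\eta t-o(t)).
\end{align}
Start from the normalized measure $\lambda|_{D_1}$, and let $\vartheta$ denote time in units of $\eps$. Let $\varrho$ be the first time at which $K=C_3t$, where $C_3$ is large. Let $Q$ be the law obtained by adding $2\gamma\nabla K$ to the drift of $z$ up to time $\varrho$. By Girsanov's theorem and It\^o's formula, at times $\vartheta\leq\varrho$,
\begin{align}\label{RN}
\frac{dP}{dQ}=\exp\Big(S+\int_0^\vartheta\gamma:\nabla^2K\,d\vartheta'\Big).
\end{align}
Under $Q$, with a $Q$-Wiener process $W$,
\begin{align*}
dK&=\left(\nabla K\cdot\gamma\nabla K+T\gamma:\nabla^2K+\sqrt\eps F\cdot\nabla K\right)d\vartheta+\nabla K\cdot\sigma dW,\\
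-dS&=\left(\beta\nabla K\cdot\gamma\nabla K+\gamma:\nabla^2K\right)d\vartheta+\beta\nabla K\cdot\sigma dW.
\end{align*}
For $f=(1+|z|^2)^{1/2}$, the $Q$-drift of $f$ is at least $c|z|^2/f+c/f^3-C\sqrt\eps$. For small $\eps$ this is bounded below by a positive constant. Hence $E^Q[\varrho]\leq C\sqrt t$, and $Q(\varrho\leq t^{2/3})\to1$.

Let $X=\int_0^\vartheta|\nabla K|^2d\vartheta'$. For any $c'>0$, the exponential martingale inequality shows that both martingale terms are bounded by $c'X+\sqrt t$ up to time $\varrho$, with probability tending to one. Also $|\nabla K|+|\nabla^2K|\leq c'|\nabla K|^2+C(c')$. So, with probability tending to one,
\begin{align*}
cX-Ct^{2/3}\leq K\leq CX+Ct^{2/3},\qquad cX-Ct^{2/3}\leq-S\leq CX+Ct^{2/3}
\end{align*}
on $[0,\varrho]$. If $C_3$ is large, it follows that $S$ reaches $-yt$ before $\varrho$, at a moment when $K\leq C_3t/2$.

Up to time $\varrho$ we have $|\nabla K|^2\leq Ct^2$. Hence, during the next $t^{-2}$ units of time, $K$ and $S$ change by $O(1)$ in probability. Therefore
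\begin{align*}
\int_0^{t^{2/3}}Q\big(|S+yt|\leq\eta t\text{ and }X\leq Ct\text{ at time }\vartheta,\ \vartheta<\varrho\big)\,d\vartheta\geq\tfrac12t^{-2}.
\end{align*}
So the integrand is at least $t^{-3}$ for some $\vartheta\leq t^{2/3}$. On this event the integral in \req{RN} is $o(t)$, by Assumption \ref{a2}. This proves \req{absorb} with $\tau=\eps\vartheta$.

{\em Step 2.} Let $t'=t-\tau$. We claim that
\begin{align}\label{reverse_typical}
\inf_{x\in D_1}P_x^\dagger\big(|S_{t'}+s_-t'|\leq\eta t,\ x_{t'}\in D_1\big)\geq c.
\end{align}
By Lemma \ref{lem:e}, $(e^\dagger)'(0)=-s_-$. So Proposition \ref{prop:mom}(b), applied to the daggered system with $\alpha$ near $0$, shows that the first condition holds with probability tending to one. By \req{tight}, $z_{t'-\eps}$ is tight. Over the remaining time $\eps$, in units of $\eps$, the process $z$ converges to the elliptic diffusion generated by $\cL_0^\dagger$, locally uniformly in the initial point. At time one this diffusion lies in $\{|z|<R_1\}$ with a probability that is bounded below on compact sets of initial points. This proves \req{reverse_typical}.

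Now use Assumption \ref{a3}, the time reversal identity \req{reversal}, and \req{reverse_typical}. For every measurable $\phi\geq0$ they give
\begin{align*}
E\big[\phi(x_{t'});|S_{t'}-s_-t'|\leq\eta t\big]\geq c\exp(s_-t'-\eta t)\int_{D_1}\phi\,d\lambda.
\end{align*}
Take $\phi(x)=P_x(|S_\tau+yt|\leq\eta t)$. The Markov property and \req{absorb} complete the proof.
\end{proof}

\subsection{The Main Theorem}
\begin{theorem}\label{thm:LDP}
Suppose that Assumptions \ref{a1}--\ref{a3} hold. Let $\eps\to0$ and $t\to\infty$ with $t\eps^{r/2}\to\theta\in[0,\infty]$, and let $I_\theta$ be as in Section \ref{sec:summary}. Then, for every Borel set $A\subset\mathbb R$,
\begin{align}
-\inf_{A^\circ}I_\theta\leq\liminf\frac1t\log P\Big(\frac{S_t}t\in A\Big)\leq\limsup\frac1t\log P\Big(\frac{S_t}t\in A\Big)\leq-\inf_{\bar A}I_\theta.
\end{align}
\end{theorem}
\begin{proof}
The upper bound follows from Lemma \ref{lem:upper} and the monotonicity of $I_\theta$ on each side of $\bar s$. The lower bound follows from Lemmas \ref{lem:lower} and \ref{lem:negative}, since $I_\theta(s)=-s$ for $s<s_-$.
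\end{proof}

\begin{corollary}\label{cor:shape}
The rate functions have the following properties.
\begin{enumerate}[(a)]
\item All $I_\theta$ coincide on $(-\infty,s_*]$. For $s>s_*$,
\begin{align}
I_\infty(s)=\alpha_*s-e(\alpha_*)<I_0(s).
\end{align}
\item As $s\to\infty$, $I_0(s)\geq cs^2$, while $I_\theta(s)/s\to\alpha_*$ for every $\theta>0$.
\item For $0<\theta<\infty$, $I_\theta$ is not convex.
\item If the limit $t\to\infty$ is taken first, then for $s>s_*$
\begin{align}
\lim_{\eps\to0}\limsup_{t\to\infty}\frac1t\log P(S_t\geq st)=e(\alpha_*)-\alpha_*s,
\end{align}
and the same holds with $\liminf$ in place of $\limsup$.
\end{enumerate}
\end{corollary}
\begin{proof}
Since $J(y)\geq\alpha_*y$, we have $I_\infty\leq I_\theta\leq I_0$. On $(s_-,\infty)$ the function $I_0$ is strictly convex, and $I_0'(s_*)=\alpha_*$. This gives (a). Part (b) follows from Lemmas \ref{lem:J} and \ref{lem:e}, together with the bound $I_\theta(s)\leq\theta^{-1}J(\theta(s-\bar s))$.

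For (c), \req{J_small} provides a $y_0>0$ such that $\theta^{-1}J(\theta y)\geq(\alpha_*+1)y$ for $y\leq y_0$. Let $s$ be close to $s_*$. Then $I_0(s-y)+(\alpha_*+1)y\geq I_0(s)$ for all $y\geq0$. By strict convexity, $I_0(s-y)+\alpha_*y\geq I_0(s)$ for $y\geq y_0$. So $I_\theta=I_0$ near $s_*$, and $I_\theta$ has slope greater than $\alpha_*$ just to the right of $s_*$. By (b), it cannot be convex.

For (d), take any sequence $\eps\to0$. Choose times $t\geq1/h^2$ at which $t^{-1}\log P(S_t\geq st)$ approximates the inner upper, respectively lower, limit. Then apply Theorem \ref{thm:LDP} with $\theta=\infty$.
\end{proof}

\appendix

\section{The Cell Problem}\label{app:cell}
We justify the standard solvability statement used in Section \ref{sec:limit}. Work in a chart with an orthonormal frame. Then $\cL_0=\cL_0(q)$ is a uniformly elliptic operator on $\mathbb R^n$ that depends smoothly on $q$. Since $\tilde\gamma\nabla K\cdot z\geq c|z|^2$, the weight $w_N=(1+|z|^2)^N$ satisfies $\cL_0w_N\leq C-cw_N$ for every $N\geq1$. Ellipticity gives a minorization condition on bounded sets, uniformly in $q$. By Harris' theorem \cite{MT},
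\begin{align*}
\left|e^{s\cL_0}f-\av f\right|\leq Ce^{-cs}w_N\sup|f/w_N|.
\end{align*}
Hence, for centered $f\in\cP$, the function $\phi=\int_0^\infty e^{s\cL_0}f\,ds$ is the unique centered solution of $\cL_0\phi=-f$ with polynomial growth. It satisfies $\sup|\phi/w_N|\leq C\sup|f/w_N|$. Interior elliptic estimates on balls of radius $(1+|z|)^{-N'}$, with $N'$ large, give polynomial bounds for each of its $z$-derivatives. Since $\cL_0$ commutes with $z\mapsto-z$, uniqueness shows that parity is preserved.

For the dependence on $q$, write
\begin{align*}
\cL_0(q)(\phi_{q'}-\phi_q)&=-(f_{q'}-f_q)-(\cL_0(q')-\cL_0(q))\phi_{q'},\\
\av{\phi_{q'}-\phi_q}_q&=\av{\phi_{q'}}_q-\av{\phi_{q'}}_{q'}.
\end{align*}
The right sides, with all their $z$-derivatives, are $O(|q'-q|)$ in polynomially weighted norms. By the preceding estimates, so is $\phi_{q'}-\phi_q$. Dividing by $|q'-q|$ and applying the estimates again shows that the difference quotients converge. The limit $\partial_q\phi$ solves an equation of the same form, with right side $-\partial_qf-(\partial_q\cL_0)\phi$ and a prescribed average. Induction on the number of $q$-derivatives gives $\phi\in\cP$.

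\section{Time Reversal}\label{app:reversal}
We state the detailed fluctuation relation \cite{LS,CG} in the form used in Lemma \ref{lem:negative}. For a path on $[0,t]$, let $(\mathcal Rx)_s=(q_{t-s},-z_{t-s})$. Regard $S_t$ as a functional of the path by means of \req{S_hat}, so that $S_t\circ\mathcal R=-S_t$. Then, for every measurable path functional $f\geq0$,
\begin{align}\label{reversal}
\int E_x[f\circ\mathcal R]\,\lambda(dx)=\int E^\dagger_x\big[f\,e^{-S_t}\big]\,\lambda(dx).
\end{align}

The identity between generators on which this rests is as follows. With respect to $e^{-\Phi}\lambda$, the adjoint of $\cL_0$ is $\cL_0^\dagger$, and that of $\cL_1$ is $-\cL_1+\cL_1\Phi$. The map $z\mapsto-z$ commutes with $\cL_0^\dagger$ and changes the signs of $\cL_1$ and $\cL_1\Phi$. So the adjoint of $\cL^\eps$, conjugated by this map, is $\cL^{\eps,\dagger}-\eps^{-1/2}\cL_1\Phi$. The Feynman--Kac formula then gives \req{reversal} with $e^{-\Phi}\lambda$ and $\hat S_t$ in place of $\lambda$ and $S_t$. Multiplying $f$ by $e^{\Phi(x_t)}$ yields the stated form. By monotone convergence it suffices to consider paths that stay in a compact set, so the growth of the coefficients plays no role.

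\end{document}
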